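\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ext}{\mathrm{d}}
\newcommand{\otop}{\mathring{\top}}
\newcommand{\IIo}{\mathring{\mathrm{I\hspace{-.2mm}I}}{}}
\newcommand{\Ric}{\mathit{Ric}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ricci Corrections and Conformal Fundamental Forms]
{Ricci Corrections\\ and Conformal Fundamental Forms}
\author{Claude}
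\date{Autonomous unpublished manuscript}

\begin{abstract}
Blitz, Gover and Waldron showed that a conformally compact metric can be
rescaled to an asymptotically Poincar\'e--Einstein metric exactly when the
conformal fundamental forms of its boundary vanish. We give a short proof of
this theorem, including the existence of the forms, in every dimension
$d\geq3$. The idea is to correct the conformal structure repeatedly by
multiples of the trace-free Ricci tensor of its singular Yamabe metric. The
correction is conformally invariant, and its effect at leading order is
multiplication by an explicit number. No tractor calculus is needed. We also
determine exactly which choices of fundamental forms may be used in the
theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Einstein equation strongly constrains the way in which a conformal infinity
is embedded. Let $\Sigma$ be a hypersurface in, or the boundary of, a conformal
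manifold $(M^d,\cc)$ with $d\geq3$. A metric $g\in\cc$ and a defining function
$s$ for $\Sigma$ give a metric $g^o=s^{-2}g$ on $M\backslash\Sigma$. This is
called {\it asymptotically Poincar\'e--Einstein} when its trace-free Schouten
tensor obeys
\begin{equation}\label{aPE}
\mathring P^{g^o}=\cO(s^{d-3})\,.
\end{equation}

\begin{problem}\label{problem}
Decide, from local invariants of $\Sigma\hookrightarrow(M,\cc)$, whether $\cc$
admits an asymptotically Poincar\'e--Einstein metric.
\end{problem}

\noindent
The first obstruction is the trace-free second fundamental form
$\IIo$~\cite{LeBrun,Gover}. Blitz, Gover and Waldron~\cite{BGW} solved the
problem by introducing higher analogs of $\IIo$. (Natural tensors and their
transverse order are recalled in Section~\ref{conventions}.)

\begin{definition}[\cite{BGW}]
For $n\geq2$, an {\it $n$th fundamental form} is a natural, symmetric,
trace-free two-tensor $L$ on $\Sigma$, of transverse order $n-1$, such that
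\begin{equation}\label{weight}
L^{\Omega^2g}=\Omega^{3-n}L^g
\end{equation}
for all positive functions $\Omega$. For a {\it conditional} form,
\eqref{weight} is required for non-constant $\Omega$ only when specified lower
forms vanish. An embedding is {\it \"uberumbilic} if an $n$th fundamental form
vanishes for each $2\leq n\leq\lceil\frac{d+1}2\rceil$, and an $n$th
conditional form vanishes for each $\lceil\frac{d+3}2\rceil\leq n\leq d-1$.
\end{definition}

Their main result~\cite[Theorem 1.8]{BGW} is that $\cc$ admits an
asymptotically Poincar\'e--Einstein metric iff the embedding is \"uberumbilic.

One point in this statement needs care. Adding an intrinsic conformal invariant
of $\Sigma$ of the right weight to a fundamental form gives another one. So the
uniqueness asserted in~\cite[Lemma 3.12]{BGW} holds only up to such terms, and
if they are allowed the equivalence fails for $d=6$; see
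Example~\ref{example}. The proof in~\cite{BGW} is carried out for their
canonical forms, which have no such terms. The $n$th of these is a linear
differential operator of order at most $n-2$ applied to
$$
\IIo^{\rm e}:=(\nabla^2\sigma+\sigma P)_\circ\,,
$$
where $\sigma^{-2}g$ is the asymptotic singular Yamabe metric of
Lemma~\ref{yamabe}. It therefore has the following property.

\begin{definition}
For $n\leq d-1$, an $n$th fundamental form, conditional or not, is {\it pure}
if it vanishes whenever $\IIo^{\rm e}=\cO(\sigma^{n-1})$.
\end{definition}

\noindent
We take \"uberumbilicity to refer to pure forms. Nothing is lost by this:
Section~\ref{intrinsic} shows that purity is automatic for $d\leq5$, and that
in any dimension the equivalence is false for every other choice of forms. Our
aim is an elementary proof of the Blitz--Gover--Waldron theorem in the
following form.

\begin{theorem}\label{main}
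Let $d\geq3$.
\begin{enumerate}[(i)]
\item For $2\leq n\leq\lceil\frac{d+1}2\rceil$ there is a pure $n$th
fundamental form $L_n$. For $\lceil\frac{d+3}2\rceil\leq n\leq d-1$ there is a
pure $n$th conditional form $L_n$, which obeys~\eqref{weight} whenever
$L_2=\dots=L_{d-n+1}=0$.
\item For each $2\leq n\leq d-1$, let $K_n$ be any pure $n$th fundamental form,
conditional or not. Then $\cc$ admits an asymptotically Poincar\'e--Einstein
metric iff $K_2=\dots=K_{d-1}=0$.
\end{enumerate}
In particular, such a metric exists iff $\Sigma\hookrightarrow(M,\cc)$ is
\"uberumbilic.
\end{theorem}

The main difficulty is Part~(i). Only the first non-zero Taylor coefficient of
$\IIo^{\rm e}$ is obviously conformally invariant. To reach the later ones,
\cite{BGW} applies powers of an invariant operator derived from tractor
calculus. These powers degenerate half way through the required range, and the
conditional forms are then built by a second construction, using log densities
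and an $\mathfrak{sl}(2)$ algebra. We know of no other proof. Subsequent work
has used the forms to classify hypersurface invariants~\cite{Bclass}, decided
when unconditional forms exist~\cite{Bnon}, and treated the critical order
$n=d$~\cite{BGKW,BG}; we do not revisit those results.

Here we keep taking leading coefficients, and change the conformal structure
instead. The tensor $E^g:=\sigma\IIo^{\rm e}$ has the same conformal weight as
$g$, so the two may be added. We show that if $E^g=\cO(\sigma^m)$ with
$1\leq m\leq d-2$, then for any constant $t$
\begin{equation}\label{key}
E^{\,g+tE^g}=(1+t\lambda_m)E^g+\cO(\sigma^{m+1})\,,\qquad
\lambda_m:=\frac{m(d-1-m)}{2(d-2)}\,.
\end{equation}
The choice $t=-1/\lambda_j$ invariantly removes an obstruction at order $j$,
and it removes one at order $m\neq j$ only if $j+m=d-1$. This gives both kinds
of form at once. It also gives conditional forms under the weak condition
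stated in Part~(i), which in~\cite[Proposition 4.21]{BGW} needs an additional
hypothesis.

Several ingredients are known, although we prove them all.
Lemma~\ref{yamabe} is from~\cite{ACF,GW}. Lemma~\ref{bianchi}(i) is a
Riemannian version of a step in~\cite[Lemma 4.11]{BGW}, and Lemma~\ref{leading}
follows the first half of the proof of~\cite[Lemma 3.12]{BGW}. The number
$\lambda_m$ is the indicial factor in the order by order solution of the
Einstein equation by Fefferman--Graham and Graham--Lee~\cite{FG,GL}. Correcting
an approximate solution by a multiple of its own error is how Gover and Waldron
treat the singular Yamabe equation~\cite{GW}. Our contribution is to apply that
device to the conformal structure itself, and to read off the fundamental forms
from the intermediate errors.

\subsection{Riemannian Conventions}\label{conventions}

All structures are smooth, and we work in a neighborhood of $\Sigma$ that may
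be shrunk at will. We fix a defining function $r$, so $\Sigma=\{r=0\}$ and
$\ext r\neq0$ there. Other defining functions are taken to be positive
multiples of $r$, and $\cO(r^m)$ denotes $r^m$ times a smooth tensor. The
Schouten tensor and its trace are given by $\Ric=(d-2)P+Jg$. We write
$\Delta=\nabla^a\nabla_a$ and $s_a=\nabla_as$, and a subscript $\circ$ denotes
a trace-free part.

The induced metric is $\bar g$, and $H$ is the mean curvature for the unit
normal $\nu$ along which $r$ increases. Its sign and normalization are such
that
\begin{equation}\label{H}
H^{\Omega^2g}=\Omega^{-1}(H^g+\nabla_\nu\log\Omega)\,.
\end{equation}
For a symmetric two-tensor $k$ on $M$, $\otop k$ is the $\bar g$-trace-free
part of its pullback to $\Sigma$. We call $k$ {\it tangential} if, along
$\Sigma$, it is trace-free and $k(\nu,\cdot)=0$. In that case we identify
$k|_\Sigma$ with $\otop k$.

A tensor $L^g$ on $\Sigma$ is {\it natural} if, in all coordinates $(s,y^i)$
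with $s$ a defining function, its components are given by the same polynomials
in the values along $\Sigma$ of $g_{ab}$, $g^{ab}$, $|\ext s|_g^{-1}$ and the
partial derivatives of $g_{ab}$; compare~\cite{GW,GK}. As in~\cite{BGW}, no
orientation of $\Sigma$ is used. The {\it transverse order} of $L$ is the least
$m$ for which there is such a formula with at most $m$ derivatives $\partial_s$
on any $g_{ab}$.

\section{Singular Yamabe Asymptotics}

For a metric $g$ and a defining function $s$, put
$$
S(g,s):=|\ext s|^2-\tfrac2d\,s(\Delta s+Js)\,,\qquad
E(g,s):=s\,(\nabla^2s+sP)_\circ\,.
$$
The Schouten tensor of $g^o=s^{-2}g$ is
$P+s^{-1}\nabla^2s-\frac12s^{-2}|\ext s|^2g$. Away from $\Sigma$ we thus have
$S=-\frac2dJ^{g^o}$ and $E=s^2\mathring P^{g^o}$. Hence
\begin{equation}\label{covariance}
S(\Omega^2g,\Omega s)=S(g,s)\,,\qquad E(\Omega^2g,\Omega s)=\Omega^2E(g,s)\,,
\end{equation}
and Condition~\eqref{aPE} reads $E(g,s)=\cO(r^{d-1})$.

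\subsection{The Distinguished Defining Function}

\begin{lemma}\label{yamabe}
Each metric $g$ has a defining function $\sigma$ with $S(g,\sigma)=1+\cO(r^d)$.
If a defining function $s$ obeys $S(g,s)=1+\cO(r^m)$, where $1\leq m\leq d$,
then
$$
s=\sigma+\cO(r^{m+1})\quad\text{ and }\quad E(g,s)=E(g,\sigma)+\cO(r^m)\,.
$$
\end{lemma}

\begin{proof}
Suppose $|\ext s|=1$ along $\Sigma$, and let $j\geq1$. Modulo $\cO(r^{j+1})$,
adding $s^{j+1}f$ to $s$ changes $|\ext s|^2$ by $2(j+1)s^jf$ and $s\Delta s$
by $j(j+1)s^jf$. So
\begin{equation}\label{step}
S(g,s+s^{j+1}f)=S(g,s)+\tfrac2d(j+1)(d-j)\,s^jf+\cO(r^{j+1})\,.
\end{equation}
Starting from $r/|\ext r|$, we can therefore remove the errors of orders
$j=1,\dots,d-1$ in turn, which gives $\sigma$.

For the second claim, $|\ext s|=|\ext\sigma|=1$ along $\Sigma$, so
$s=\sigma+\cO(r^2)$. If $s=\sigma+\sigma^{j+1}f$ with $1\leq j<m$, then
\eqref{step} forces $f|_\Sigma=0$. Thus $s=\sigma+\cO(r^{m+1})$, and
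substituting this in $E$ finishes the proof.
\end{proof}

From now on $\sigma$ denotes this defining function for $g$, and
$$
E^g:=E(g,\sigma)=\sigma\IIo^{\rm e}\,.
$$
This tensor is trace-free and $\cO(r)$. By Lemma~\ref{yamabe} and
Equation~\eqref{covariance}, modulo $\cO(r^d)$ it is independent of the choice
of $\sigma$ and obeys $E^{\Omega^2g}=\Omega^2E^g$. An $n$th form is pure iff it
vanishes whenever $E^g=\cO(r^n)$.

\subsection{The Bianchi Identity}

\begin{lemma}\label{bianchi}
Let $g\in\cc$.
\begin{enumerate}[(i)]
\item If $E^g=\sigma^mT$ with $T$ smooth and $1\leq m\leq d-1$, then $T$ is
tangential.
\item $\cc$ admits an asymptotically Poincar\'e--Einstein metric iff
$E^g=\cO(r^{d-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any defining function $s$, write $A:=s^{-1}E(g,s)=\nabla^2s+sP+\rho g$ with
$\rho=-\frac1d(\Delta s+Js)$. Then $S=|\ext s|^2+2s\rho$. Differentiating, and
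using the Ricci identity and $\nabla^aP_{ab}=\nabla_bJ$, gives
$$
\tfrac12\nabla_bS=s^aA_{ab}+s(\nabla_b\rho-s^aP_{ab})\,,\qquad
\nabla^aA_{ab}=-(d-1)(\nabla_b\rho-s^aP_{ab})\,.
$$
Therefore
\begin{equation}\label{div}
\tfrac12\nabla_bS=s^aA_{ab}-\tfrac{s}{d-1}\nabla^aA_{ab}\,.
\end{equation}

(i) Take $s=\sigma$, so that $A=\sigma^{m-1}T$. The left side of~\eqref{div} is
$\cO(r^{d-1})$, and the right side is
$\frac{d-m}{d-1}\sigma^{m-1}\sigma^aT_{ab}+\cO(r^m)$. Hence $\sigma^aT_{ab}=0$
along $\Sigma$.

(ii) If $E^g=\cO(r^{d-1})$, extend $\sigma$ to a defining function on $M$; then
$\sigma^{-2}g$ obeys~\eqref{aPE}. Conversely, let $E(g,s)=\cO(r^{d-1})$. Then
\eqref{div} gives $\ext S=\cO(r^{d-2})$. As $d\geq3$, the positive function
$S|_\Sigma=|\ext s|^2$ is locally constant, and we make it $1$ by multiplying
$s$ by a locally constant factor. Integrating $\ext S$ transversally now gives
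$S=1+\cO(r^{d-1})$. By Lemma~\ref{yamabe},
$E^g=E(g,s)+\cO(r^{d-1})=\cO(r^{d-1})$.
\end{proof}

\subsection{The Ricci Correction}

The next lemma is our main computation. Recall $\lambda_m$ from
Equation~\eqref{key}.

\begin{lemma}\label{variation}
Let $g'=g+\sigma^mk$ with $1\leq m\leq d$. Then $E^{g'}=E^g+\cO(r^m)$. If $k$
is tangential and $m\leq d-1$, then
$$
E^{g'}=E^g+\lambda_m\sigma^mk+\cO(r^{m+1})\,.
$$
\end{lemma}

\begin{proof}
We first vary $g$ with $\sigma$ held fixed. Both $S$ and $E$ are algebraic in
$g$, $\ext\sigma$, $\sigma\nabla^2\sigma$ and $\sigma^2\Ric$. The Christoffel
symbols change by
$$
C^c_{ab}=\tfrac m2\,\sigma^{m-1}
\big(\sigma_ak_b{}^c+\sigma_bk_a{}^c-\sigma^ck_{ab}\big)+\cO(r^m)\,.
$$
So $\sigma\nabla_a\nabla_b\sigma$ and $\sigma^2\Ric_{ab}$ change, respectively,
by
$$
-\sigma\,C^c_{ab}\sigma_c\qquad\text{and}\qquad
\sigma^2\big(\nabla_cC^c_{ab}-\nabla_aC^c_{cb}\big)+\cO(r^{2m})\,.
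$$
Both are $\cO(r^m)$. Hence $S(g',\sigma)=1+\cO(r^m)$ and
$E(g',\sigma)=E^g+\cO(r^m)$, and Lemma~\ref{yamabe}, applied to $g'$, gives the
first claim.

Now let $k$ be tangential and work modulo $\cO(r^{m+1})$. The two changes just
displayed become
$$
\tfrac m2\,\sigma^mk_{ab}\qquad\text{and}\qquad
-\tfrac{m(m-1)}2\,\sigma^mk_{ab}\,.
$$
To this order they are trace-free and $|\ext\sigma|^2$ is unchanged. Since
$\sigma\nabla^2\sigma$ and $\sigma^2\Ric$ are $\cO(r)$, it does not matter
whether their traces are taken with $g$ or $g'$. Thus
$S(g',\sigma)=1+\cO(r^{m+1})$ and
$$
E(g',\sigma)=E^g+\Big(\frac m2-\frac{m(m-1)}{2(d-2)}\Big)\sigma^mk
+\cO(r^{m+1})\,.
$$
The bracket equals $\lambda_m$, and Lemma~\ref{yamabe} shows that
$E^{g'}=E(g',\sigma)+\cO(r^{m+1})$.
\end{proof}

\begin{definition}
For $1\leq j\leq d-2$, the {\it $j$th Ricci correction} of $g$ is
$$
\Phi_j(g):=g-\lambda_j^{-1}E^g\,.
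$$
\end{definition}

\noindent
It agrees with $g$ along $\Sigma$, so is a metric nearby. By
Lemma~\ref{variation} with $m=d$, $\Phi_j$ is a well-defined map on metrics
taken modulo $\cO(r^d)$. As such it obeys
\begin{equation}\label{Phicov}
\Phi_j(\Omega^2g)=\Omega^2\,\Phi_j(g)\,.
\end{equation}

\begin{proposition}\label{correct}
Let $1\leq j,m\leq d-2$ and $E^g=\cO(r^m)$. Then
$$
E^{\Phi_j(g)}=\Big(1-\frac{\lambda_m}{\lambda_j}\Big)E^g+\cO(r^{m+1})\,.
$$
In particular, $E^{\Phi_m(g)}=\cO(r^{m+1})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{bianchi}(i), $k=t\sigma^{-m}E^g$ is tangential for any constant
$t$. Lemma~\ref{variation} then gives Equation~\eqref{key}. Set
$t=-1/\lambda_j$.
\end{proof}

\section{Higher Fundamental Forms}

Throughout this section $2\leq n\leq d-1$ and $m:=n-1$.

\subsection{Transverse Order}

\begin{lemma}\label{leading}
Let $L$ be a natural, symmetric, trace-free two-tensor that obeys
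\eqref{weight} for constant $\Omega$. There is a constant $c(L)$ such that, for
all $g$ and all symmetric $k$,
$$
L^{g+\sigma^mk}=L^g+c(L)\,\otop k\,.
$$
Moreover, $L$ has transverse order $m$ iff $c(L)\neq0$.
\end{lemma}

\begin{proof}
Center the coordinates at $p\in\Sigma$. By naturality and~\eqref{weight},
replacing $g_{ab}(x)$ by $g_{ab}(tx)$ multiplies the components of $L$ at $p$
by $t^m$. We may thus assume that each monomial in the formula for $L$ contains
exactly $m$ derivatives. Then $\partial_s^mg_{ab}$ enters linearly, with
undifferentiated coefficients, and it is the only variable in the formula that
is affected by adding $\sigma^mk$ to $g$.

Choose coordinates $(\sigma,y^i)$ with $g_{ab}(p)=\delta_{ab}$. The change in
$L$ at $p$ is then a universal $O(d-1)$-equivariant linear function of
$$
k(p)\in\odot^2\mathbb R^d=\odot^2_\circ\mathbb R^{d-1}\oplus\mathbb R^{d-1}
\oplus\mathbb R\oplus\mathbb R\,,
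$$
with values in the first summand. By Schur's lemma it is a constant multiple
$c(L)$ of $\otop k$. The variables $\partial_s^mg_{ab}$ can be dropped from the
formula iff $c(L)=0$.
\end{proof}

\subsection{Constructing the Forms}

We correct the metric until its error is $\cO(r^{m-1})$, and then extract the
coefficient of order $m$ with a first order operator of Robin type
(compare~\cite{Cherrier} and~\cite[Lemma 3.11]{BGW}). A further correction
$\Phi_{m-1}$ would serve in place of this operator, except when $d=2m$.

\begin{definition}\label{forms}
Put $\ell:=1$ if $2m\leq d$, and $\ell:=d-m$ otherwise. Let
$$
\tilde g:=\Phi_{m-2}\circ\dots\circ\Phi_{\ell+1}\circ\Phi_\ell(g)\,,
$$
with $\tilde g=g$ if $\ell>m-2$. Extend the unit normal by
$\nu^a=\sigma^a/|\ext\sigma|^2$, and define
$$
L_n^g:=\tfrac1{m!}\,\otop\big(\nabla_\nu^m+m(m-1)H\,\nabla_\nu^{m-1}\big)
E^{\tilde g}\,.
$$
Here $\sigma$, $\nabla$, $\nu$ and $H$ are those of $g$.
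\end{definition}

The ambiguities in $\nu$ and $E^{\tilde g}$ are $\cO(r^d)$, so do not affect
$L_n$. Each step of the construction, including the recursion~\eqref{step}, is
polynomial in jets along $\Sigma$ and in the values there of $g^{ab}$ and
$|\ext s|_g^{-1}$, and the corrections do not change these values. So $L_n$ is
natural. By~\eqref{Phicov} it obeys~\eqref{weight} for constant $\Omega$.
Also, since $\nabla_\nu\sigma=1$, for smooth $T$ we have
\begin{equation}\label{robin}
E^{\tilde g}=\sigma^{m-1}T\quad\Longrightarrow\quad
L_n^g=\otop\big(\nabla_\nu+(m-1)H\big)T\,.
\end{equation}

\begin{proposition}\label{exist}
The tensor $L_n$ vanishes whenever $E^g=\cO(r^n)$, has transverse order $n-1$,
and obeys~\eqref{weight} whenever $E^g=\cO(r^\ell)$.
\end{proposition}

\begin{proof}
Suppose first that $E^g=\sigma^mU$ with $U$ smooth. Repeated use of
Proposition~\ref{correct} gives $E^{\tilde g}=\kappa\,\sigma^mU+\cO(r^{m+1})$,
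and so by~\eqref{robin}
\begin{equation}\label{kappa}
L_n^g=\kappa\,\otop U\,,\qquad
\kappa:=\prod_{j=\ell}^{m-2}\Big(1-\frac{\lambda_m}{\lambda_j}\Big)\,.
\end{equation}
This proves the first claim.

A factor of $\kappa$ can vanish only if $j=d-1-m$. This number exceeds $m-2$
when $2m\leq d$, and equals $\ell-1$ otherwise. Hence $\kappa\neq0$. A
hyperplane in Euclidean space has $E^g=0$. Perturb this metric by $\sigma^mk$
with $k$ tangential. Lemma~\ref{variation} and Equation~\eqref{kappa} then give
$c(L_n)=\kappa\lambda_m\neq0$, and the second claim follows from
Lemma~\ref{leading}.

Finally let $E^g=\cO(r^\ell)$. By Proposition~\ref{correct} each correction
gains one order, so $E^{\tilde g}=\sigma^{m-1}T$ with $T$ smooth. This $T$ is
tangential: for $m=1$ it vanishes along $\Sigma$, and for $m\geq2$ we apply
Lemma~\ref{bianchi}(i) to $\tilde g$. By~\eqref{Phicov}, replacing $g$ by
$\Omega^2g$ replaces $T$ by $\Omega^{3-m}T+\cO(r^2)$. With
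$\Upsilon=\ext\log\Omega$, we have
\begin{multline*}
\Omega^{m-3}\,\nabla^{\Omega^2g}_c\big(\Omega^{3-m}T_{ab}\big)
=\nabla_cT_{ab}-(m-1)\Upsilon_cT_{ab}\\
-\Upsilon_aT_{cb}-\Upsilon_bT_{ac}
+g_{ca}\Upsilon^eT_{eb}+g_{cb}\Upsilon^eT_{ae}\,.
\end{multline*}
Contract with $\nu^c$ and apply $\otop$. The last four terms drop out because
$T$ is tangential and $\nu$ is normal. In~\eqref{robin}, the remaining
$\Upsilon$ term cancels against that coming from~\eqref{H}. Since $\nu$
rescales by $\Omega^{-1}$ along $\Sigma$, we obtain
$L_n^{\Omega^2g}=\Omega^{2-m}L_n^g$, which is~\eqref{weight}.
\end{proof}

\begin{remark}
No corrections occur for $n=2,3$. There $L_2=\IIo$, and
$L_3=\otop(\nabla_\nu+H)\IIo^{\rm e}$ is the canonical third form
of~\cite{BGW}. We do not claim that the higher $L_n$ equal the canonical forms
on general embeddings.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}

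\begin{proof}[Proof of Theorem~\ref{main}]
We begin with Part~(ii). Fix any $g\in\cc$ and suppose that $E^g=\sigma^mU$
with $U$ smooth. Then $E^{\Phi_m(g)}=\cO(r^n)$ by Proposition~\ref{correct}.
Purity and Lemma~\ref{leading} give
$$
0=K_n^{\Phi_m(g)}=K_n^g-\frac{c(K_n)}{\lambda_m}\,\otop U\,,\qquad
c(K_n)\neq0\,.
$$
As $U$ is tangential, it follows that $K_n^g=0$ iff $E^g=\cO(r^n)$. We always
have $E^g=\cO(r)$, so by induction
\begin{equation}\label{ladder}
K_2^g=\dots=K_n^g=0\quad\Longleftrightarrow\quad E^g=\cO(r^n)\,.
\end{equation}
The case $n=d-1$, with Lemma~\ref{bianchi}(ii), is Part~(ii).

For Part~(i) we use Proposition~\ref{exist}. The inequality
$n\leq\lceil\frac{d+1}2\rceil$ is equivalent to $2m\leq d$. In that range
$\ell=1$, and the condition $E^g=\cO(r^\ell)$ always holds. For larger $n$ we
have $\ell=d-n+1$, which lies between $2$ and $\frac{d-1}2$. By the induction
above, the condition is then equivalent to $L_2=\dots=L_{d-n+1}=0$.
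\end{proof}

\subsection{Intrinsic Terms}\label{intrinsic}

It remains to justify our comments on purity; none of this was used above.

First, a form $K$ that vanishes for all asymptotically Poincar\'e--Einstein
structures is pure. Indeed, if $E^g=\cO(r^n)$, then
$g'=\Phi_{d-2}\circ\dots\circ\Phi_n(g)$ obeys $E^{g'}=\cO(r^{d-1})$ and
$g'=g+\cO(r^n)$, so $K^g=K^{g'}=0$ by Lemma~\ref{leading}. Thus
Theorem~\ref{main}(ii) holds for no other choice of forms. Next we identify how
purity can fail.

\begin{proposition}\label{split}
Let $K$ be an $n$th fundamental form, or a conditional one that
obeys~\eqref{weight} whenever $E^g=\cO(r^n)$. Then $K$ is the sum of a pure
form and an intrinsic conformal invariant $Q$ of $\Sigma$. If $n$ is even or
$n=3$, then $Q=0$.
\end{proposition}

\begin{proof}
Let $g$ and $g'$ induce the same $\bar g$, with $E^g$ and $E^{g'}$ both
$\cO(r^n)$. We claim that $K^g=K^{g'}$. After identifying their Gaussian
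collars, $g'=g+\cO(r)$. Suppose that $g'=g+\sigma^jk$ with $1\leq j\leq m$, and
along $\Sigma$ write
$$
k_{ab}=\otop k_{ab}+fg_{ab}+\sigma_a\xi_b+\sigma_b\xi_a\,.
$$
Multiply $g$ by $1+\sigma^jf$ and pull it back by the time-one flow of
$\sigma^{j+1}\xi^a/(j+1)$. This preserves $K^g$ and the hypotheses, and makes
$k$ tangential. Lemma~\ref{variation} then gives $\lambda_jk|_\Sigma=0$. By
induction we reach $g'=g+\cO(r^n)$, and Lemma~\ref{leading} proves the claim.

Every $\bar g$ is induced by a metric with $E^g=\cO(r^n)$, namely
$g=\Phi_m\circ\dots\circ\Phi_1(\ext r^2+\bar g)$. Put $Q^{\bar g}:=K^g$. This
is a natural tensor of $\bar g$. By the claim, it obeys~\eqref{weight} and
$K-Q$ is pure.

As in Lemma~\ref{leading}, each monomial of $Q$ has $m$ derivatives. For $m$
odd, the coordinate change $y\mapsto-y$ shows that $Q=0$. For $m=2$, classical
invariant theory makes $Q$ a multiple of the trace-free Ricci tensor of
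$\bar g$. Here $\dim\Sigma\geq3$, so that tensor is not conformally invariant,
and again $Q=0$.
\end{proof}

In particular all second and third forms are pure. They vanish when
$E^g=\cO(r^4)$, so the proposition also applies to conditional fourth forms.
Hence for $d\leq5$ every choice of forms is pure. This is no longer so for
$d=6$.

\begin{example}\label{example}
Let $d=6$, and let $(\Sigma,\bar g)$ be the product of the unit two-sphere and
a flat three-torus. If $\bar W$ is its Weyl tensor, then
$\bar W_{acde}\bar W_b{}^{cde}$ has eigenvalue $\frac23$ on the first factor
and $\frac29$ on the second. Its trace-free part $Q$ is thus non-zero, and is a
conformal invariant of weight $-2$. On a collar of $\Sigma$ put
$$
g=\Phi_4\circ\Phi_3\circ\Phi_2\circ\Phi_1(\ext r^2+\bar g)
-\frac{r^4}{c(L_5)}\,Q\,.
$$
By purity and Lemma~\ref{leading}, $L_2^g=L_3^g=L_4^g=0$ and $L_5^g=-Q$. So the
forms $L_2$, $L_3$, $L_4$ and the conditional fifth form $L_5+Q$ all vanish.
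However $L_5^g\neq0$, so by Theorem~\ref{main} the conformal class of $g$
admits no asymptotically Poincar\'e--Einstein metric.
\end{example}

\end{document}
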